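\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\spann}{span_\QQ}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}

\title{Why do most polynomials generate a prime ideal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} 13F20, 14M25}
\thanks{\emph{Keywords:} sparse systems, prime ideals, mixed volume, generic points}

\begin{document}

\begin{abstract}
Why do general Laurent polynomials with given supports generate a prime ideal, apart from the evident exceptions? We give a short proof of Yu's theorem on this question, using one inequality between transcendence degrees and its equality case. In positive characteristic, one implication of the original statement is false. We correct it, and we also characterize primeness there.
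\end{abstract}

\maketitle

\section{Introduction}

Prescribe the monomials of several Laurent polynomials and take general coefficients from an algebraically closed field. When is the resulting ideal prime?

Two things can prevent it.
\begin{enumerate}
\item[(1)] Some $m$ of the equations may involve fewer than $m$ independent monomials; e.g.\ $a+bxy$ and $c+dxy$ have no common root.
\item[(2)] Some $m$ of the equations may involve exactly $m$ independent monomials and have several solutions; e.g.\ $a+bx+cx^2$ and $d+ex+fy+gz$ define two lines.
\end{enumerate}
Yu~\cite[Theorem 3]{Yu} showed that in characteristic zero there is no other obstruction. We reprove her result as Theorem~\ref{thm:main}. The idea is that vanishing at two points imposes two linear conditions on the coefficients of a polynomial, unless its monomials cannot tell the points apart. Counting these conditions shows that all generic pairs of roots are conjugate, whether or not the two roots lie on the same component. So there is only one component.

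Yu's proof is an induction on the number of equations. It rests on Bertini's irreducibility and smoothness theorems, the codimension formula for sparse resultants, and a marriage theorem for vectors. Khovanskii~\cite{Khovanskii} counted the components over $\CC$ by toric methods. The closest work to ours is that of Zhizhin~\cite{Zhizhin24}, on irreducibility in any characteristic. He stratifies the fibre square of the incidence variety, proves it irreducible, and passes to the generic fibre by a criterion involving separable closures. This applies when any $m$ of the equations involve more than $m$ independent monomials, and the other cases form a second theorem.

Our Lemma~\ref{lem:two} is Zhizhin's dimension count. The use of pairs of points is also familiar from proofs of Bertini's theorem~\cite{Jouanolou,PoonenSlavov}. Our contribution is to get the whole theorem directly from this count: the inequality gives the existence of roots, and its equality case gives irreducibility in all cases at once. We need no induction, no reduction to a special case, no Bertini or marriage theorem, and no irreducibility criterion for schemes. Beyond textbook algebra we quote only Bernstein's root count and the standard passage from indeterminate to general coefficients, both of which \cite{Zhizhin24} also uses.

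\medskip

In characteristic $p>0$ the statement itself needs care.
\begin{enumerate}
\item[(3)] The mixed volume counts roots with multiplicity; e.g.\ $a+bx^p$ has mixed volume $p$ and a single root. The same is true of the pair $a+bx^p+cy^p$, $d+ex+fy$, whose supports generate $\ZZ^2$.
\item[(4)] The zero set may be irreducible but not reduced, even when there is no square subsystem; e.g.\ $a+bx^p+cy^p$ is a $p$th power.
\end{enumerate}
Phenomenon (3) is known (compare~\cite{TrungVerma}), but it contradicts the assertion in~\cite[Theorem 3]{Yu} that the condition given there is \emph{necessary} for a prime radical in characteristic $p$.

Section~\ref{sec:main} proves every other assertion of that theorem. Section~\ref{sec:p}, on which Section~\ref{sec:main} does not depend, replaces the false assertion by an exact criterion. It also answers the question in~\cite[Section 4]{Yu} about primeness in characteristic $p$.

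\section{Main Theorem}
\label{sec:main}

Throughout, $\kk$ is an algebraically closed field, $1\le k\le n$, and $A_1,\dots,A_k$ are finite subsets of $\ZZ^n$, each containing $0$. We write $\kk[x^{\pm1}]$ for $\kk[x_1^{\pm1},\dots,x_n^{\pm1}]$. \emph{General} means ``for all coefficients in some dense Zariski open set''. For $J\subseteq[k]=\{1,\dots,k\}$ put
\[
\Lambda_J=\ZZ^n\cap\spann\bigcup_{j\in J}A_j,\qquad r(J)=\operatorname{rank}\Lambda_J .
\]
Call $J$ \emph{tight} if $r(J)=|J|$. In that case $\MV(J)$ is the mixed volume of $(\conv A_j)_{j\in J}$, normalized to be $1$ on copies of a unimodular simplex of $\Lambda_J$. The empty set is tight, with $\MV(\emptyset)=1$.

Let $c=(c_{j,a})$ be $N=\sum_j|A_j|$ indeterminates and $f_j=\sum_{a\in A_j}c_{j,a}x^a$. Let $F$ be an algebraic closure of $E=\kk(c)$, let $X\subseteq(F^*)^n$ be the zero set of $f_1,\dots,f_k$, and put
\[
B=E[x^{\pm1}]/\langle f_1,\dots,f_k\rangle,\qquad B_F=B\otimes_EF .
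\]
We quote two facts.
\begin{itemize}
\item \emph{Constructibility}~\cite[9.7.7]{EGA}. In a family of finite type over a variety, the loci where the fibre is non-empty, geometrically irreducible, or geometrically integral are constructible. So the ideal of general polynomials is proper, has prime radical, or is prime, exactly when the zero ideal of $B_F$ has the same property.
\item \emph{Bernstein's theorem}~\cite{Bernstein}; see~\cite[Chapter VII]{Mondal} for arbitrary characteristic. For $m$ general Laurent polynomials in $m$ variables, the number of isolated roots in $(\kk^*)^m$, counted with multiplicity, is the mixed volume of the Newton polytopes.
\end{itemize}

Let $c'$ denote the $N-k$ coefficients $c_{j,a}$ with $a\ne0$. Solving each equation for its constant term gives
\[
P:=\kk[c][x^{\pm1}]/\langle f_1,\dots,f_k\rangle\cong\kk[c'][x^{\pm1}],
\]
a domain of transcendence degree $N+n-k$ over $\kk$. The ring $B$ arises from $P$ by inverting the images of all non-zero elements of $\kk[c]$. Hence \emph{$B$ is a domain if the $c_{j,a}$ remain algebraically independent in $P$, and is zero otherwise.}

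Fix an algebraically closed field $\Omega\supset F$ of infinite transcendence degree over $F$. For tuples $\alpha,\beta$ in $\Omega$, let $\td(\alpha)$ be the transcendence degree of $\kk(\alpha)$ over $\kk$, and $\td(\alpha\mid\beta)$ that of $\kk(\alpha,\beta)$ over $\kk(\beta)$. We begin with the count.

\begin{lemma}
\label{lem:two}
Let $\xi,\eta\in(\Omega^*)^n$ be roots of the system with coefficients $\gamma\in\Omega^N$, and let $J=\{j:\xi^a=\eta^a\text{ for all }a\in A_j\}$. Then
\begin{equation}
\label{eq:parts}
\td(\xi,\eta)\le 2n-r(J)\qquad\text{and}\qquad\td(\gamma\mid\xi,\eta)\le N-2k+|J| .
\end{equation}
Consequently
\begin{equation}
\label{eq:sum}
\td(\gamma,\xi,\eta)\le N+2(n-k)-\bigl(r(J)-|J|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The point $\eta/\xi$ satisfies $(\eta/\xi)^a=1$ for $r(J)$ linearly independent vectors $a$. So $\td(\eta/\xi)\le n-r(J)$, which gives the first bound.

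The vectors $(\xi^a)_{a\in A_j}$ and $(\eta^a)_{a\in A_j}$ both have entry $1$ at $a=0$, so they are proportional only if they are equal. Vanishing at $\xi$ and $\eta$ is thus one linear condition on the $j$th polynomial if $j\in J$, and two independent conditions otherwise. So $\gamma$ lies in a linear space of dimension $N-2k+|J|$ defined over $\kk(\xi,\eta)$.
\end{proof}

The count first tells us when there are roots.

\begin{lemma}
\label{lem:proper}
We have $B\neq0$ if and only if
\begin{equation}
\label{eq:H}
r(J)\ge|J|\quad\text{for all }J\subseteq[k].\tag{H}
\end{equation}
\end{lemma}

\begin{proof}
Suppose $B\ne0$. In $P$, the constant terms $c_{j,0}$ with $j\in J$ are algebraically independent over $\kk(c')$. They lie in $\kk(c')(x^u:u\in\Lambda_J)$, which has transcendence degree $r(J)$ over $\kk(c')$. This gives~\eqref{eq:H}.

Conversely, assume~\eqref{eq:H}. Embed $P$ in $\Omega$ over $\kk$, let $(\gamma,\xi)$ be the image of $(c,x)$, and put $d=\td(\xi\mid\gamma)$. Let $\eta$ be an independent copy of $\xi$, that is, its image under a $\kk(\gamma)$-embedding $\kk(\gamma,\xi)\to\Omega$ chosen so that $\td(\eta\mid\gamma,\xi)=d$. Then $\eta$ is also a root, and~\eqref{eq:sum} gives
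\[
(N+n-k)+d=\td(\gamma,\xi,\eta)\le N+2(n-k).
\]
Hence $d\le n-k$ and $\td(\gamma)=N+n-k-d\ge N$. So $B\neq0$.
\end{proof}

A tight set $J$ gives a square subsystem $(f_j)_{j\in J}$, whose \emph{roots} we take in the torus $\Hom(\Lambda_J,F^*)$. Put $B_J=E[x^u:u\in\Lambda_J]/\langle f_j:j\in J\rangle$.

\begin{lemma}
\label{lem:square}
If \eqref{eq:H} holds and $J$ is tight, then $B_J$ is a subfield of $B$ of degree $\MV(J)$ over $E$.
\end{lemma}

\begin{proof}
The ring $B_J$ maps to $B\ne0$, so it is non-zero. Solving for the constant terms as before shows that it is a domain of transcendence degree $r(J)-|J|=0$ over $E$. It is therefore a finite field extension of $E$, and it injects into $B$. By generic freeness~\cite[Theorem 14.4]{Eisenbud}, its degree is the number of roots, with multiplicity, of a general such subsystem. By Bernstein's theorem this is $\MV(J)$.
\end{proof}

Irreducibility comes from the equality case of the count.

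\begin{lemma}
\label{lem:irr}
Assume \eqref{eq:H}, and let $K$ be a tight set that is maximal under inclusion (possibly empty). If $(f_j)_{j\in K}$ has only one root, then $X$ is irreducible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:proper}, $X$ is non-empty. Let $C,C'$ be irreducible components of $X$, possibly equal, and let $(\xi,\eta)\in\Omega^{2n}$ be a generic point of $C\times C'$ over $F$. Components have dimension at least $n-k$ by Krull's theorem, so
\[
\td(c,\xi,\eta)\ge N+2(n-k).
\]
Compare this with Lemma~\ref{lem:two} for $\gamma=c$. By~\eqref{eq:H}, the set $J$ defined there is tight and both bounds in~\eqref{eq:parts} are equalities. Both $\xi$ and $\eta$ restrict to the unique root of $(f_j)_{j\in K}$, so $\xi^u=\eta^u$ for all $u\in\Lambda_K$. Thus $J\supseteq K$, and $J=K$ by maximality.

Since $\ZZ^n/\Lambda_K$ is free, the equations $x^u=y^u$ for $u\in\Lambda_K$ define a subtorus $S$ of dimension $2n-r(K)$ in the $2n$-dimensional torus. The two equalities now say:
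\begin{itemize}
\item $(\xi,\eta)$ is a generic point of $S$ over $\kk$;
\item $c$ is a generic point, over $\kk(\xi,\eta)$, of the linear space of systems vanishing at $\xi$ and $\eta$.
\end{itemize}
These two statements determine all polynomial relations over $\kk$ among $c,\xi,\eta$, and neither of them mentions $C$ or $C'$.

So take generic points $(\xi,\eta)$ of $C\times C$ and $(\xi',\eta')$ of $C\times C'$. There is a $\kk$-isomorphism $\kk(c,\xi,\eta)\to\kk(c,\xi',\eta')$ sending $(c,\xi,\eta)$ to $(c,\xi',\eta')$. As these fields are finitely generated, it extends to an automorphism of $\Omega$. This automorphism fixes $E$, so it maps $F$ onto itself. The points $\xi$ and $\eta$ satisfy the same equations over $F$, hence so do $\xi'$ and $\eta'$. That is, $C=C'$.
\end{proof}

The theorem follows.

\begin{theorem}
\label{thm:main}
Let $I\subseteq\kk[x^{\pm1}]$ be the ideal generated by general polynomials with supports $A_1,\dots,A_k$. Consider the statements:
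\begin{enumerate}
\item[(a)] $I$ is prime.
\item[(b)] For each non-empty $J\subseteq[k]$, either $r(J)\ge|J|+1$, or $r(J)=|J|$ and $\MV(J)=1$.
\item[(c)] $I$ is proper and its radical is prime.
\end{enumerate}
In every characteristic, \textup{(a)} implies \textup{(b)} and \textup{(b)} implies \textup{(c)}. In characteristic zero the three statements are equivalent.
\end{theorem}

\begin{remark}
In characteristic $p$, examples (3) and (4) of the Introduction show that neither implication can be reversed. The tropical application in~\cite{Yu} uses only (b)$\Rightarrow$(c), so it is unaffected.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By constructibility we may work with $B_F$.

(a)$\Rightarrow$(b). Lemma~\ref{lem:proper} gives~\eqref{eq:H}. For tight $J$, Lemma~\ref{lem:square} shows that $B_J\otimes_EF$ is a subring of the domain $B_F$, of dimension $\MV(J)$ over $F$. Since $F$ is algebraically closed, $\MV(J)=1$.

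(b)$\Rightarrow$(c). Condition~\eqref{eq:H} holds, and $B_K=E$ for every tight $K$ by Lemma~\ref{lem:square}. So Lemma~\ref{lem:irr} applies.

(c)$\Rightarrow$(a) in characteristic zero. The ring $B$ is a domain and $F/E$ is separable, so $B_F$ is reduced.
\end{proof}

\section{Positive characteristic}
\label{sec:p}

Now let $\kk$ have characteristic $p>0$. Write $\bar a\in\FF_p^n$ for the reduction of $a\in\ZZ^n$, and let $r_p(J)$ be the dimension of the span of all $\bar a$ with $a\in\bigcup_{j\in J}A_j$. We use Rado's theorem~\cite{Rado}: from finitely many finite subsets of a vector space one can pick linearly independent vectors, one from each, if and only if any $m$ of the subsets together span a space of dimension at least $m$.

We first decide when the ideal is radical. The determinant expansion below is the usual link between Rado's theorem and generic matrices; compare~\cite{Lovasz}.

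\begin{lemma}
\label{lem:reduced}
Assume \eqref{eq:H}. Then $B_F$ is reduced if and only if $r_p(J)\ge|J|$ for all $J\subseteq[k]$.
\end{lemma}

\begin{proof}
The fraction field $L=\kk(c',x)$ of $B$ has transcendence degree $n-k$ over $E$. The ring $L\otimes_EF$ is a localization of $B_F$ that contains it. So $B_F$ is reduced exactly when $L/E$ is separable. By~\cite[Theorem II.8.6A]{Hartshorne}, this happens exactly when the Jacobian matrix $(x_i\,\partial f_j/\partial x_i)$ has rank $k$ over $L$.

The $j$th row of this matrix is $\sum_{a\in A_j\setminus\{0\}}t_{j,a}\,\bar a$, where the elements $t_{j,a}=c_{j,a}x^a$ of $L$ are algebraically independent over $\kk$. The exterior product of the rows is
\[
\sum_{a_1,\dots,a_k}t_{1,a_1}\cdots t_{k,a_k}\;\bar a_1\wedge\dots\wedge\bar a_k .
\]
It is non-zero if and only if $\bar a_1,\dots,\bar a_k$ are linearly independent for some choice of $a_j\in A_j$. Now apply Rado's theorem over $\FF_p$.
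\end{proof}

Next we count distinct roots. Assume~\eqref{eq:H} and let $J$ be tight. For each choice of $a_j\in A_j$, $j\in J$, take the determinant of these vectors in a basis of $\Lambda_J$. By Rado's theorem over $\QQ$, the determinants are not all zero. Let $q(J)$ be the largest power of $p$ dividing all of them, with $q(\emptyset)=1$. The rescaling in the next proof was suggested by duality for valuated matroid intersection~\cite{Murota}.

\begin{lemma}
\label{lem:distinct}
If \eqref{eq:H} holds and $J$ is tight, then $(f_j)_{j\in J}$ has exactly $\MV(J)/q(J)$ distinct roots.
\end{lemma}

\begin{proof}
We may assume that $J=[k]$ and $k=n$. We use induction on the positive integer $\MV(J)$. If $r_p(H)\ge|H|$ for all $H\subseteq[n]$, then $q(J)=1$ by Rado's theorem, and the claim follows from Lemmas~\ref{lem:square} and~\ref{lem:reduced}.

Otherwise choose $H$ with $s=r_p(H)<|H|$. The lattice $\Lambda$ generated by $p\ZZ^n$ and the sets $A_j$, $j\in H$, has index $p^{n-s}$ in $\ZZ^n$. Replace $f_j$ by $f_j^p$ for each $j\notin H$. The new system has the same roots, algebraically independent coefficients, and supports in $\Lambda$ that satisfy~\eqref{eq:H}. The restriction map $\Hom(\ZZ^n,F^*)\to\Hom(\Lambda,F^*)$ is bijective, because taking $p$th powers is bijective on $F^*$. So the number of distinct roots is unchanged when we regard $\Lambda$ as the lattice of exponents.

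Dilating the supports multiplies the mixed volume and every determinant by $p^{n-|H|}$. Measuring in $\Lambda$ divides them by $p^{n-s}$. Thus $\MV(J)$ and $q(J)$ are both divided by $p^{|H|-s}>1$, and the induction hypothesis applies.
\end{proof}

\begin{theorem}
\label{thm:p}
Let $\kk$ have characteristic $p>0$, and let $I$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The radical of $I$ is prime if and only if \eqref{eq:H} holds and $\MV(J)=q(J)$ for every tight $J$.
\item The ideal $I$ is prime if and only if condition \textup{(b)} of Theorem~\ref{thm:main} holds and $r_p(J)\ge|J|$ for every $J\subseteq[k]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again we work with $B_F$. Suppose its nilradical is prime. Then~\eqref{eq:H} holds by Lemma~\ref{lem:proper}. For tight $J$, the subring $B_J\otimes_EF$ also has prime nilradical, so $(f_j)_{j\in J}$ has a single root and $\MV(J)=q(J)$ by Lemma~\ref{lem:distinct}. The converse follows from Lemmas~\ref{lem:distinct} and~\ref{lem:irr}. This proves (1).

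A ring is a domain exactly when it is reduced and has prime nilradical. So (2) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:reduced}.
\end{proof}

Both systems in example (3) have $\MV=q=p$, and example (4) has $r_p(\{1\})=0$.

\begin{remark}
Assume \eqref{eq:H} and let $K$ be a maximal tight set. The proof of Lemma~\ref{lem:irr} shows that two components of $X$ lying over the same root of $(f_j)_{j\in K}$ are equal. Every root has a component over it, since $B_K\otimes_EF\subseteq B_F$. So $X$ has $\MV(K)$ components in characteristic zero, which is Khovanskii's count~\cite{Khovanskii}, and $\MV(K)/q(K)$ components in characteristic $p$. The factor $q(K)$ should also be inserted in the count over arbitrary fields stated in~\cite[Theorem 2.32]{Zhizhin25}.
\end{remark}

\section{Open Problems}

Our argument says nothing about the coefficients for which irreducibility fails, a locus that Yu proposed to study. Can its codimension be bounded from below in terms of the numbers $r(J)-|J|$, in the spirit of~\cite{PoonenSlavov}?

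Zhizhin~\cite{Zhizhin24} gives sufficient conditions for irreducibility when the coefficients are subject to fixed linear relations. We do not know whether the equality case used in Lemma~\ref{lem:irr} leads to a combinatorial condition that is both necessary and sufficient in that setting.

\end{document}
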